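\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\begin{document}

\title{Poincar\'{e} series and monodromy of a quasihomogeneous surface
singularity by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short elementary proof of Ebeling's theorem, which obtains the
characteristic polynomial of the monodromy of a quasihomogeneous isolated
singularity in $\CC^3$ from its Poincar\'{e} series $p_A(t)$ and its orbit
invariants. The proof computes $p_A(t)-p_A(1/t)$ twice: by the Riemann--Roch
theorem and by a single partial fraction decomposition.
\end{abstract}

\section*{Introduction}

W.~Ebeling \cite{E} discovered that the Poincar\'{e} series $p_A(t)$ of a
quasihomogeneous isolated hypersurface singularity $X\subset\CC^3$, multiplied
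by a factor built from the orbit invariants $g;\alpha_1,\ldots,\alpha_r$, is dual
in the sense of K.~Saito \cite{Saito} to the characteristic polynomial of the
monodromy. His proof compares residues at roots of unity, recovers from them the
table in which P.~Orlik and P.~Wagreich \cite{OW} list the $\alpha_i$ in terms of
the weights, and then checks the traces of the powers of the monodromy in four
cases.

Ebeling and S.~M.~Gusein-Zade extended the relation to more variables
\cite{EG02}, to complete intersections \cite{EG04}, and to an equivariant setting
\cite{EG12}. The shortest earlier proof known to us is the topological one in
\cite{EG12}. It expresses the zeta function of the monodromy through the orbit
types of the Milnor fibre, cuts $X$ and the Milnor fibre along the coordinate
tori, and adds up the Euler characteristics of the orbit spaces of the pieces,
sorted by isotropy group. That argument is valid in every dimension.

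In this paper we show that Ebeling's theorem is an identity between rational
functions which needs no table, stratification, isotropy groups, or distinction
of cases. We use the classical descriptions of the two sides that are also the
starting point of \cite{E}: H.~Pinkham's formula \cite{Pinkham}, by which the
orbit invariants are defined, and the formula of J.~Milnor and Orlik \cite{MO}
for the monodromy in terms of the weights. (The latter is not used in
\cite{EG12}, where the formula for the zeta function takes its place.) The idea
is to consider
$$p_A(t)-p_A(1/t).$$
Computed from Pinkham's formula, this difference displays the orbit invariants,
because the fractional parts of $u$ and $-u$ add up to $0$ or $1$
(Proposition~\ref{orbit}). Computed from the weights, it displays the eigenvalues
of the monodromy (Proposition~\ref{pf}). Equating the two expressions proves the
theorem. The same calculation determines the exponents of the singularity
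(Theorem~\ref{exact}), of which the eigenvalues record only the residues modulo
the degree.

The comparison of the Riemann--Roch expression for $p_A(t)$ with its product
formula goes back to Wagreich \cite{Wagreich}, and is carried out in \cite{E} one
pole at a time. The rule for substituting $1/t$ used in Proposition~\ref{orbit}
is the simplest case of the reciprocity law for rational generating functions
\cite[\S 4.2]{Stanley}. Our contribution is the passage to the difference
$p_A(t)-p_A(1/t)$ together with Proposition~\ref{pf}.

\section{Main result} \label{main}

Let $f\in\CC[z_1,z_2,z_3]$ have an isolated critical point at the origin and be
quasihomogeneous of degree $d$ for positive integer weights $q_1,q_2,q_3$ without
common divisor. Put $X=f^{-1}(0)$ and
$A=\CC[z_1,z_2,z_3]/(f)=\bigoplus_{k\geq 0}A_k$. As $f$ is not a zero divisor,
the {\em Poincar\'{e} series} of $A$ is
\begin{equation} \label{product}
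p_A(t):=\sum_{k=0}^\infty (\dim A_k)\,t^k
=\frac{1-t^d}{\prod_{j=1}^3(1-t^{q_j})}.
\end{equation}

We recall the definition of the {\em orbit invariants}
$g;\alpha_1,\ldots,\alpha_r$. The surface $X$ is normal, so
\cite[Theorem~5.1]{Pinkham} provides a compact Riemann surface $Z$ of genus $g$,
a divisor $D_0$ and distinct points $p_1,\ldots,p_r$ on $Z$, and reduced
fractions $\gamma_i=(\alpha_i-\beta_i)/\alpha_i$ with $0<\gamma_i<1$, such that
for all $k\geq 0$
\begin{equation} \label{pinkham}
A_k\cong H^0(Z,{\cal O}(D^{(k)})),\qquad
D^{(k)}:=kD_0+\sum_{i=1}^r[k\gamma_i]\,p_i .
\end{equation}
We write $[u]$ for the integral part and $\{u\}=u-[u]$ for the fractional part of
$u$. Ebeling's function is
\begin{equation} \label{phi}
\tilde{\phi}_A(t):=p_A(t)\,(1-t)^{2-2g-r}\prod_{i=1}^r(1-t^{\alpha_i})
=\prod_{m\geq 1}(1-t^m)^{\chi_m}.
\end{equation}
The integers $\chi_m$, almost all zero, are found by inserting (\ref{product})
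and collecting equal factors.

Let $c$ be the monodromy operator on the second homology group of the Milnor
fibre $f^{-1}(1)$, and put $\phi_M(t):=\det(tI-c)$.

\begin{theorem}[Ebeling] \label{ebeling}
If $\chi_m\neq 0$, then $m$ divides $d$. The Saito dual
$$\tilde{\phi}_A^\ast(t):=\prod_{m|d}(1-t^{d/m})^{-\chi_m}$$
of $\tilde{\phi}_A(t)$ with respect to $d$ is therefore defined, and it is equal
to $\phi_M(t)$.
\end{theorem}

This is \cite[Theorem~1]{E}. We prove it in Section~\ref{proof} and refine it in
Section~\ref{refine}.

\section{Poincar\'{e} series and monodromy} \label{proof}

For rational functions of $t$, the sign $\equiv$ means that the two sides differ
by a Laurent polynomial. This relation is preserved by the substitution
$t\mapsto 1/t$. We begin with the orbit invariants.

\begin{proposition} \label{orbit}
One has
$$p_A(t)-p_A(1/t)\equiv\frac{2-2g-r}{1-t}+\sum_{i=1}^r\frac{1}{1-t^{\alpha_i}}.$$
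\end{proposition}

\noindent {\em Proof.}
Put $\nu:=\deg D_0+\sum_i\gamma_i$ and $s_k:=1-g-\sum_i\{k\gamma_i\}$ for
$k\in\ZZ$. We have $\nu>0$, since otherwise (\ref{pinkham}) would give
$\dim A_k\leq 1$ for all $k$, whereas $p_A(t)$ has a double pole at $t=1$. By
Riemann--Roch, $\dim A_k=\deg D^{(k)}+1-g=\nu k+s_k$ for large $k$. The sequence
$(s_k)$ has the period $N:=\alpha_1\cdots\alpha_r$, so
$$p_A(t)\equiv\frac{\nu t}{(1-t)^2}+S(t),\qquad
S(t):=\sum_{k\geq 0}s_kt^k=\frac{\sum_{k=0}^{N-1}s_kt^k}{1-t^N}.$$
The first summand is invariant under $t\mapsto 1/t$, and
$$-S(1/t)=\frac{\sum_{k=0}^{N-1}s_kt^{N-k}}{1-t^N}=\sum_{k\geq 1}s_{-k}t^k.$$
Hence $p_A(t)-p_A(1/t)\equiv\sum_{k\geq 0}(s_k+s_{-k})t^k$. Now
$\{k\gamma_i\}+\{-k\gamma_i\}$ is $0$ if $\alpha_i|k$ and $1$ otherwise. Thus
$s_k+s_{-k}=2-2g-r+\#\{i:\alpha_i|k\}$, which is the coefficient of $t^k$ on the
right-hand side of the assertion. \hfill$\Box$

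\addvspace{3mm}

We turn to the monodromy. Let $\omega:=\exp(2\pi\sqrt{-1}/d)$ and
$$\Phi(t):=t^{-d}\prod_{j=1}^3\frac{t^{q_j}-t^d}{1-t^{q_j}}.$$
Up to a power of $t$, this is the Poincar\'{e} polynomial of the Jacobian algebra
of $f$. The theorem of Milnor and Orlik \cite{MO} (see also \cite{Saito}) states
that the trace of $c^k$ is a product of three factors, the $j$-th being
$d/q_j-1$ if $d|kq_j$ and $-1$ otherwise. Factor by factor, this product is
$\Phi(\omega^k)$. In other words,
\begin{equation} \label{mo}
\Phi(t)=t^{m_1}+\cdots+t^{m_\mu},\qquad
\phi_M(t)=(t-\omega^{m_1})\cdots(t-\omega^{m_\mu})
\end{equation}
with integers $m_1,\ldots,m_\mu$, the {\em exponents} of $f$.

\begin{proposition} \label{pf}
One has
$$p_A(t)-p_A(1/t)=\sum_{j=1}^3\frac{1}{1-t^{q_j}}-\frac{1}{1-t^d}
-\frac{\Phi(t)}{1-t^d}-1.$$
\end{proposition}

\noindent {\em Proof.}
Put $x_j:=t^{q_j}$ and $P:=\prod_j(1-x_j)$. With a new variable $y$, let
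$$G(y):=\frac{(x_1-y)(x_2-y)(x_3-y)}{Py}.$$
Then $G(1)=-1$, and logarithmic differentiation gives
$G'(1)=1-\sum_j(1-x_j)^{-1}$. The function $G(y)/(1-y)^2$ has the value $-1/P$ at
$y=\infty$, a simple pole at $y=0$, and a double pole at $y=1$. Its partial
fraction decomposition is therefore
$$\frac{G(y)}{(1-y)^2}=-\frac{1}{P}+\frac{x_1x_2x_3}{Py}-\frac{1}{(1-y)^2}
+\frac{\sum_j(1-x_j)^{-1}-1}{1-y}.$$
Multiply by $1-y$ and set $y=t^d$. The left-hand side becomes $\Phi(t)/(1-t^d)$,
and by (\ref{product}) the first two terms on the right become $-p_A(t)$ and
$p_A(1/t)$. \hfill$\Box$

\addvspace{3mm}

\noindent {\em Proof of Theorem~\ref{ebeling}.}
We equate the expressions in Propositions~\ref{orbit} and~\ref{pf}. By the
definition (\ref{phi}) of the numbers $\chi_m$, the result is
\begin{equation} \label{key}
\frac{\Phi(t)}{1-t^d}\equiv-\sum_{m\geq 1}\frac{\chi_m}{1-t^m}.
\end{equation}
Suppose that $\chi_m\neq 0$ for some $m\nmid d$, and take the largest such $m$.
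No multiple of $m$ divides $d$, so exactly one term on the right has a pole at a
primitive $m$-th root of unity. The left-hand side has no pole there, a
contradiction.

Multiplying (\ref{key}) by $1-t^d$, we now obtain
$$t^{m_1}+\cdots+t^{m_\mu}=-\sum_{m|d}\chi_m\,(1+t^m+t^{2m}+\cdots+t^{d-m})$$
in the ring $\CC[t,t^{-1}]/(1-t^d)$, which has the basis $1,t,\ldots,t^{d-1}$. By
(\ref{mo}), the coefficient of $t^k$ on the left is the multiplicity of
$\omega^k$ as a zero of $\phi_M(t)$. Since
$1,\omega^m,\omega^{2m},\ldots,\omega^{d-m}$ are the zeros of $t^{d/m}-1$, it
follows that
$$\phi_M(t)=\prod_{m|d}(t^{d/m}-1)^{-\chi_m}.$$
This product equals $\tilde{\phi}_A^\ast(t)$, because $\sum_m\chi_m=-2g$ is even.
\hfill$\Box$

\section{A refinement for the exponents} \label{refine}

In this section we identify the Laurent polynomial which was discarded in
(\ref{key}). Define the polynomial
$$h(t):=\sum_{k\geq 0}\dim H^1(Z,{\cal O}(D^{(k)}))\,t^k.$$

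\begin{theorem} \label{exact}
The exponents of $f$ are given by
$$\frac{t^{m_1}+\cdots+t^{m_\mu}}{1-t^d}
=-\sum_{m|d}\frac{\chi_m}{1-t^m}+h(1/t)-h(t)-g.$$
\end{theorem}

\noindent {\em Proof.}
In the notation of the proof of Proposition~\ref{orbit}, the Riemann--Roch
theorem gives the equality $p_A(t)=\nu t/(1-t)^2+S(t)+h(t)$. Moreover,
$S(t)-S(1/t)=\sum_{k\geq 0}(s_k+s_{-k})t^k-s_0$ and $s_0=1-g$. So
Proposition~\ref{orbit} becomes an equality when $h(t)-h(1/t)+g-1$ is added to
its right-hand side. Comparison with Proposition~\ref{pf} yields the formula.
\hfill$\Box$

\addvspace{3mm}

\noindent {\bf Example 1}
The Kleinian singularity $E_7$ is defined by $f=z_1^3z_2+z_2^3+z_3^2$, with
weights $4,6,9$ and degree $18$. Here $g=0$, $\deg D_0=-1$, and the $\gamma_i$
are $\frac12,\frac13,\frac14$. We have $\deg D^{(k)}\geq -1$ for all $k\geq 0$,
hence $h(t)=0$. The weight $4$, which does not divide $18$, cancels in
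(\ref{phi}) against $\alpha_3=4$, and Theorem~\ref{exact} reads
$$\frac{\Phi(t)}{1-t^{18}}=\frac{1}{1-t}-\frac{1}{1-t^2}-\frac{1}{1-t^3}
+\frac{1}{1-t^6}+\frac{1}{1-t^9}-\frac{1}{1-t^{18}}.$$
The first four terms enumerate the positive integers prime to $6$, and the last
two the odd multiples of $9$. Thus the exponents are $1,5,7,9,11,13,17$, those of
the root system $E_7$.

\end{document}
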